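\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\nt{{\mathbb N^{\times}}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\site{{\mathscr S}}
\def\strong{{\mathbf S}}
\def\hS{{\widehat{\mathbf S}}}
\def\Lan{{\cL^{\rm an}}}
\def\Qan{{\cQ^{\rm an}}}
\def\rep{\vartheta}
\DeclareMathOperator{\Hom}{Hom}
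\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{Twisted $\zeta$-cycles and the cohomology of the Scaling Site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani obtained the critical zeros of the Riemann zeta function from the global sections of a sheaf on the Scaling Site. By twisting their $\zeta$-cycles with a real holonomy, we construct a sheaf on the same site whose $H^0$ realizes all non-trivial zeros with their multiplicities, for zeta and for every principal automorphic $L$-function. No closure is needed and the trace formula holds unconditionally. We compute the cohomology of both sheaves in all degrees. For zeta it vanishes in degrees $\geq 2$, while $H^1$ is non-zero and carries no spectrum. The two realizations are isomorphic exactly when the Riemann Hypothesis holds and the closure in the theorem of Connes and Consani is superfluous. This is in turn equivalent to a bound on the Riesz means of the M\"obius function.
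\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the spectral realization of Connes and Consani \cite{CCH} to all non-trivial zeros and to all cohomological degrees. Their construction rests on the two maps
\[
(\cE f)(u)=u^{1/2}\sum_{n>0}f(nu),\qquad (\Sigma_\mu g)(u)=\sum_{k\in\Z}g(\mu^ku),
\]
where $f$ runs through the space $\cS_0$ of even Schwartz functions with $f(0)=\int f=0$. The composite map produces functions on the circle $C_\mu=\R_+^*/\mu^\Z$ of length $L=\log\mu$. This circle is called a $\zeta$-cycle when the range is not dense in $L^2(C_\mu)$ \cite{CCS}. Coverings of circles organize the smooth families of $L^2$-functions into a sheaf $\cL^2$ on the Scaling Site $\site=[0,\infty)\rtimes\nt$ \cite{CCscal}, and the functions $\Sigma_\mu\cE f$ generate a closed subsheaf $\overline{\Sigma\cE}$. With $\cQ:=\cL^2/\overline{\Sigma\cE}$, the main result of \cite{CCH} (Theorem 1.2) reads as follows.

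\begin{theorem}[Connes--Consani]\label{known}
As a representation of $\R_+^*$, the space $H^0(\site,\cQ)$ is isomorphic to $\cS(\R)/\overline{\zeta(\frac12+is)\cS(\R)}$, on which $\lambda$ acts as multiplication by $\lambda^{is}$.
\end{theorem}

This statement leaves aside the zeros off the critical line and the groups $H^i$ for $i>0$. It involves a closure. Moreover, a trace formula for this representation would force the multiplicities of the critical zeros to be bounded (Remark \ref{remnuc}).

To reach the remaining zeros, we let the circle carry a flat line bundle with holonomy $\mu^y$, $y\in\R$. After trivializing the bundle one is led to the following notion.

\begin{definition*}
A {\bf twisted $\zeta$-cycle} is a pair $(C_\mu,y)$ such that the functions $\Sigma_\mu(u^y\cE f)$, $f\in\cS_0$, fail to be dense in $L^2(C_\mu)$.
\end{definition*}

The families $\Sigma_\mu(u^yg)$ satisfy a differential equation in the variables $(L,y,u)$, whose solutions form a sheaf $\Lan$ on $\site$. The range of $\cE$ determines a quotient $\Qan$ of $\Lan$. The construction applies to any $L$-function $D$ in the sense of Section \ref{sectE}, with the corresponding map $\cE$ and space $\cS_0$. This class contains the principal $L$-functions of the unitary cuspidal representations of ${\rm GL}_d$ over a number field. It also contains the Davenport--Heilbronn function, which does have zeros off the critical line (\cite{Ti}, \S10.25).

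We write $\strong$ for the strong Schwartz space of $\R_+^*$, $\rep$ for the action of $\R_+^*$, $\Theta$ for its generator, and $\rep(h)=\int h(\lambda)\rep(\lambda)d^*\lambda$. The main result of this paper is the next theorem.

\begin{theorem}\label{main}
Let $D$ be an $L$-function, with non-trivial zeros $\rho$ of multiplicities $m_\rho$.
\begin{enumerate}
\item[(i)] The subspace $\cE(\cS_0)\subset\strong$ is closed, and periodization induces an equivariant isomorphism $\strong/\cE(\cS_0)\simeq H^0(\site,\Qan)$.
\item[(ii)] The spectrum of $\Theta$ on $H^0(\site,\Qan)$ is the set of all $\rho-\frac12$, and the generalized eigenspaces have dimensions $m_\rho$. For $h\in\strong$ the operator $\rep(h)$ is nuclear, and
\[
\Tr\big(\rep(h)\mid H^0(\site,\Qan)\big)=\sum_\rho m_\rho\int_{\R_+^*}h(u)u^{\rho-\frac12}d^*u .
\]
\item[(iii)] Let $W$ be the sum of the generalized eigenspaces of the real zeros $\rho$, so that $W=0$ for $D=\zeta$. Then
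\begin{align*}
H^1(\site,\Qan)&\simeq\Hom(\Q_+^*,W)\oplus\cN,\\
H^i(\site,\Qan)&\simeq\Hom(\wedge^i\Q_+^*,W)\qquad(i\geq2).
\end{align*}
The space $\cN$ has dimension $2^{\aleph_0}$, and $\Theta-w$ is bijective on $\cN$ for every $w\in\C$.
\end{enumerate}
\end{theorem}

The same method completes Theorem \ref{known} for the original sheaf. Its higher cohomology does not vanish, but it adds nothing to the spectrum.

\begin{theorem}\label{higher}
One has $H^i(\site,\cQ)=0$ for $i\geq2$. The space $H^1(\site,\cQ)$ has dimension $2^{\aleph_0}$. It is annihilated by every $\rep(h)$ for which the Fourier transform of $h$ lies in $C_c^\infty(\R)$.
\end{theorem}

For $D=\zeta$, restriction to $y=0$ gives a morphism $\Qan\to\cQ$. We determine exactly when it identifies the two realizations. Below, RH stands for the Riemann Hypothesis and $\boldsymbol\mu$ for the M\"obius function.

\begin{theorem}\label{compare}
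The map $\res:H^0(\site,\Qan)\to H^0(\site,\cQ)$ has dense range, and it is injective if and only if RH holds. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The map $\res$ is bijective.
\item[(b)] The two representations of $\R_+^*$ are topologically isomorphic.
\item[(c)] RH holds and the ideal $\zeta(\frac12+is)\cS(\R)$ is closed in $\cS(\R)$.
\item[(d)] RH holds and, for some $N$, one has $\max_{k\leq N}|\zeta^{(k)}(\rho)|\geq|\rho|^{-N}$ at every non-trivial zero.
\item[(e)] For some integer $N\geq1$ one has, as $X\to\infty$,
\[
\sum_{n\leq X}\boldsymbol\mu(n)(1-n/X)^N=O\big(X^{1/2}(\log X)^N\big).
\]
\end{enumerate}
\end{theorem}

All three theorems are unconditional. We do not prove that conditions (a)--(e) hold. They imply RH together with a uniform bound on the multiplicities, and they follow from the conjectured size of the Mertens function \cite{Ng}.

The realization of zeros in the cokernel of $\cE$ originates in \cite{Co}, and automorphic versions were given in \cite{So,De}. For zeta and Hecke $L$-functions, the quotient $\strong/\cE(\cS_0)$, the closedness of the range and the character formula are due to Meyer \cite{Me1,Me2}. This quotient carries the Laplacian of \cite{CCH}, Section 4, and it has a cohomological interpretation on the three-point space $\mathbb P^1_{\F_1}$ \cite{CCF1}. What is new here is its realization on the Scaling Site, the computation of the higher cohomology, and the comparison theorem. The grouping of zeros into blocks follows \cite{CM}, Lemma 4.125, and the interpolation argument is of the kind developed in \cite{BT}. Closed principal ideals of $\cS(\R)$ are studied in \cite{BFJ}, and the link between Riesz means of $\boldsymbol\mu$ and multiplicities in \cite{In}.

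The plan of the paper is the following. Section \ref{sectE} describes the cokernel of $\cE$ as a space of sequences. Section \ref{sectsheaf} constructs $\Qan$ and determines its sections. Theorems \ref{main} and \ref{higher} are proved in Section \ref{sectcoh}, and Theorem \ref{compare} in Section \ref{sectcomp}.

\section{The map $\cE$ and the zeros of an $L$-function}\label{sectE}

By an $L$-function we mean a Dirichlet series $D(s)=\sum a_nn^{-s}$ with $a_1\neq0$, absolutely convergent for large $\Re s$, together with a factor
\[
\gamma(s)=P(s)\,b_0^{\,s}\prod_{i=1}^r\Gamma(b_is+\nu_i)\qquad(r\geq1,\ b_i>0,\ \nu_i\in\C,\ 0\neq P\in\C[s]).
\]
We require that $\Lambda=\gamma D$ extend to an entire function of finite order, with $\Lambda(s)=\epsilon\,\overline{\Lambda(1-\bar s)}$ and $|\epsilon|=1$. The non-trivial zeros are the zeros of $\Lambda$. For $\zeta$ we take $\gamma(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)$. For principal automorphic $L$-functions the required properties come from \cite{GJ}, with $P$ chosen to cancel the poles.

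We use the variable $z=x+iy$, with $s=\frac12-iz$, and put $\wt x=2+|x|$. The letters $C$ and $C_B$ denote constants which may change from line to line. Since $\wt x\geq2$, constant factors can be absorbed in powers of $\wt x$.

The strong Schwartz space $\strong$ consists of the functions $g$ such that $u^\beta g(u)$ is a Schwartz function of $\log u$ for every $\beta\in\R$. The Fourier transform $\F g(z)=\int g(u)u^{-iz}d^*u$ identifies $\strong$ with the Fr\'echet space $\hS$ of entire functions $F$ such that
\[
\sup_{|y|\leq B}\wt x^N|F(z)|<\infty\qquad\forall B,N.
\]
The action $\rep(\lambda)g(u)=g(\lambda^{-1}u)$ becomes multiplication by $\lambda^{-iz}$. Thus $\Theta$ and $\rep(h)$ become multiplication by $-iz$ and by $\F h$.

Let $\cS_0$ be the space of inverse Mellin transforms, taken along a line far to the right, of the functions $\gamma(s)H(s)$, where $H$ is entire and $\gamma H$ decreases rapidly at infinity in each vertical strip. For $\zeta$, shifting the contour shows that this is the space of complex-valued even Schwartz functions with $f(0)=\int f=0$. We set
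\[
(\cE f)(u)=u^{1/2}\sum_{n>0} a_nf(nu),\qquad f\in\cS_0.
\]

\subsection{Estimates}
We first remove the exponential decay of $\gamma$. With $\kappa=\frac\pi2\sum_{i\geq1}b_i$, let
\[
\psi(z)=\frac{\kappa}{\sqrt\pi}\int_\R|t|e^{-(z-t)^2}dt,\qquad G(z)=\Lambda(\tfrac12-iz)e^{\psi(z)}.
\]
The function $\psi$ is entire and $\Re\psi=\kappa|x|+O(1)$ in each horizontal strip. By Stirling's formula, $G_\infty(z):=\gamma(\frac12-iz)e^{\psi(z)}$ satisfies
\begin{equation}\label{stirling}
\wt x^{-C_B}\leq|G_\infty(z)|\leq\wt x^{C_B}\qquad(|y|\leq B,\ |x|\text{ large}).
\end{equation}
The functional equation gives $|G(\bar z)|=|G(z)|$. Let $Z$ be the set of zeros $\alpha$ of $G$, so that $\rho=\frac12-i\alpha$. Critical zeros correspond to real $\alpha$, and real zeros to $\Re\alpha=0$.

Fix $A\geq2$ such that, for $\Re s\geq\frac12+A$, the factor $\gamma$ has no zero or pole and $|D(s)-a_1|\leq|a_1|/2$. The next lemma collects classical estimates.

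\begin{lemma}\label{est}
Let $B\geq A$.
\begin{enumerate}
\item[(i)] One has $|G|\leq\wt x^{C_B}$ for $|y|\leq B$, and $|G|\geq\wt x^{-C_B}$ for $A\leq|y|\leq B$. The set $Z$ is infinite and lies in the strip $|y|<A$.
\item[(ii)] For $t\in\R$, let $P_t$ be the monic polynomial whose roots are the zeros of $G$ in $|z-t|\leq A+2$, with multiplicities. Then $\deg P_t=O(\log\wt t)$, and $\log|G/P_t|=O(\log\wt t)$ on $|z-t|\leq A+1$.
\item[(iii)] There are points $t_j\in[j+\frac14,j+\frac34]$, $j\in\Z$, independent of $B$, such that $|G(t_j+iy)|\geq\wt j^{-C_B}$ for $|y|\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $A\leq|y|\leq B$ both bounds follow from \eqref{stirling} and the symmetry of $|G|$. The Phragm\'en--Lindel\"of principle extends the upper bound to the strip. If $Z$ were finite, $\Lambda$ would be a polynomial times the exponential of a polynomial. This is incompatible with $\log|\Lambda(\sigma)|\sim(\sum_{i\geq1} b_i)\,\sigma\log\sigma$ as $\sigma\to+\infty$.

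(ii) Jensen's formula centered at $t+iA$ bounds the degree. The function $\log|G/P_t|$ is harmonic for $|z-t|<A+2$. It is at most $C\log\wt t$ there, by the maximum principle on the disc of radius $A+3$, on whose boundary $|P_t|\geq1$. It is at least $-C\log\wt t$ at $t+iA$, by (i). Harnack's inequality gives the claim.

(iii) The mean of $\log|\tau-a|$ over $\tau\in[j+\frac14,j+\frac34]$ is bounded below uniformly in $a\in\R$. Hence some $t_j$ in this interval satisfies $\prod|t_j-\Re\alpha|\geq\wt j^{-C}$, the product being over the roots of $P_j$. Now use (ii) for $|y|\leq A$ and (i) for $|y|\geq A$.
\end{proof}

\subsection{The cokernel of $\cE$}
Let $\Pi_j^B$ be the rectangle $t_{j-1}\leq x\leq t_j$, $|y|\leq B$. Put $\Pi_j=\Pi_j^A$ and $Z_j=Z\cap\Pi_j$. By Lemma \ref{est},
\begin{equation}\label{lower}
|G|\geq\wt j^{-C_B}\quad\text{on }\partial\Pi_j^B\qquad(B\geq A).
\end{equation}
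For $\alpha\in\C$ let $\cA_\alpha=\cO_\alpha/G\cO_\alpha$, where $\cO_\alpha$ is the ring of holomorphic germs at $\alpha$. Its dimension is the order of $G$ at $\alpha$. The algebra $\cA_j=\bigoplus_{\alpha\in Z_j}\cA_\alpha$ has dimension $O(\log\wt j)$. We give it the norm
\[
\|v\|=\inf\Big\{\sup_{\Pi_j}|F|\ :\ F\text{ is holomorphic near }\Pi_j\text{ and has class }v\Big\},
\]
and we introduce the Fr\'echet space
\[
V=\Big\{(v_j)\in\prod_{j\in\Z}\cA_j\ :\ \sup_j\wt j^N\|v_j\|<\infty\quad\forall N\Big\}.
\]

\begin{proposition}\label{coker}
Let $\pi:\hS\to V$ send a function to the sequence of its classes.
\begin{enumerate}
\item[(i)] One has $\F\cE(\cS_0)=G\,\hS=\ker\pi$.
\item[(ii)] The map $\pi$ has a continuous linear section. Hence $\strong/\cE(\cS_0)\simeq V$.
\item[(iii)] The assertions of Theorem \ref{main} (ii) hold for $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f\in\cS_0$ have Mellin transform $\gamma H$. For large $y$, Fubini's theorem gives $\F\cE f=\Lambda H=G\cdot He^{-\psi}$. By \eqref{stirling}, the decay condition on $\gamma H$ means exactly that $He^{-\psi}\in\hS$. This proves the first equality. If $F\in\ker\pi$, then $F/G$ is entire. The maximum principle and \eqref{lower} give
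\begin{equation}\label{division}
\sup_{\Pi_j^B}|F/G|\leq\wt j^{C_B}\sup_{\Pi_j^B}|F|,
\end{equation}
so that $F/G\in\hS$.

(ii) Let $v\in\cA_j$ be represented by $F$. Let $R_v$ be the sum of the principal parts of $e^{(z-j)^2}F/G$ at the points of $Z_j$. It depends only on $v$, and linearly so. The function
\[
I_j(v)(z)=G(z)e^{-(z-j)^2}R_v(z)
\]
is entire. Its class is $v$ in $\cA_j$ and $0$ in the other blocks. For $z\notin\Pi_j$ one has
\[
R_v(z)=\frac1{2\pi i}\int_{\partial\Pi_j}\frac{e^{(w-j)^2}F(w)}{G(w)(z-w)}\,dw .
\]
By \eqref{lower}, $|R_v(z)|\leq\wt j^C\|v\|$ when $z$ is at distance $\geq1$ from $\Pi_j$. For such $z$ we get
\[
|I_j(v)(z)|\leq\wt j^{C_B}e^{-(x-j)^2/2}\|v\|\qquad(|y|\leq B).
\]
The maximum principle extends this bound to the whole strip. Thus $(v_j)\mapsto\sum_jI_j(v_j)$ is the required section.

(iii) For $z_0\in\C$, split $V$ into $\cA_{z_0}$ and the subspace where the component at $z_0$ vanishes. Multiplication by $z-z_0$ is nilpotent on the first summand. It is invertible on the second, since $|z-z_0|\geq1$ on all but finitely many $\Pi_j$. This gives the spectrum and the multiplicities.

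Choose in each $\cA_j$ an Auerbach basis $(e_{j,k})$, so that the $e_{j,k}$ and the dual forms $e_{j,k}^*$ have norm one. Then
\[
\rep(h)=\sum_{j,k}e_{j,k}^*\otimes(\F h)\,e_{j,k}.
\]
The forms $e_{j,k}^*$ are equicontinuous on $V$. The vectors $(\F h)e_{j,k}$ are absolutely summable in $V$, because their norms are at most $\sup_{\Pi_j}|\F h|$ and $\dim\cA_j=O(\log\wt j)$. Hence $\rep(h)$ is a nuclear operator on the nuclear space $V$. Its trace is $\sum_j\Tr(\F h\mid\cA_j)=\sum_\alpha\dim\cA_\alpha\cdot\F h(\alpha)$.
\end{proof}

\section{Twisted cycles and the sheaf $\Qan$}\label{sectsheaf}

A sheaf on $\site$ is a sheaf $\cF$ on $[0,\infty)$ together with maps $T_m:\cF(U')\to\cF(U)$, for $m\in\nt$ and $mU\subset U'$, which are compatible with restriction and composition (\cite{CCscal}, Section 2). As in \cite{CCH}, the Fourier components of a function $\xi$ on $C_\mu$ are
\[
\widehat\xi(n)=L^{-\frac12}\int_{C_\mu}\xi(u)u^{-\frac{2\pi in}L}d^*u .
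\]
For $g\in\strong$ put $(\Sigma g)(L,y)=\Sigma_\mu(u^yg)$. Unfolding the integral gives
\begin{equation}\label{sigmag}
\widehat{\Sigma g}(L,y,n)=L^{-\frac12}\,\F g\Big(\frac{2\pi n}L+iy\Big).
\end{equation}
The space $\Sigma_\mu(u^y\cE(\cS_0))$ is invariant under rotations, so its closure is spanned by characters. By Proposition \ref{coker} (i), the pair $(C_\mu,y)$ is therefore a twisted cycle if and only if $\frac{2\pi n}L+iy\in Z$ for some $n\in\Z$.

For $K\subset[0,\infty)$ and $n\neq0$, let
\[
\Omega_n(K)=\{x+iy\ :\ x\neq0,\ 2\pi n/x\in K\}.
\]
A section of $\Lan$ over an open set $U\subset[0,\infty)$ is a family of functions $\xi(L,y)\in C^\infty(C_\mu)$, indexed by $L\in U\setminus\{0\}$ and $y\in\R$, with the following two properties.
\begin{enumerate}
\item For $n\neq0$ one has $\widehat\xi(L,y,n)=L^{-\frac12}F_n(\frac{2\pi n}L+iy)$, with $F_n$ holomorphic on $\Omega_n(U)$. For all compact $K\subset U$ and all $B,N$,
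\[
\sup\big\{\wt x^N|F_n(z)|\ :\ n\neq0,\ z\in\Omega_n(K),\ |y|\leq B\big\}<\infty .
\]
\item The function $F_0=L^{\frac12}\widehat\xi(L,y,0)$ is smooth in $y$ and locally constant in $L$.
\end{enumerate}
These conditions are local and do not involve $D$. In terms of $\phi=L\xi$ and of the angle $\theta=L^{-1}\log u$, the Cauchy--Riemann equations for the $F_n$ and the constancy of $F_0$ form the single equation
\[
L^2\partial_L\phi=\partial_\theta\partial_y\phi .
\]

The monoid acts as in \cite{CCH}: the function $(T_m\xi)(L,y)$ is obtained by summing $\xi(mL,y)$ over the fibers of the covering $C_{\mu^m}\to C_\mu$. This gives
\[
\widehat{T_m\xi}(L,y,n)=m^{\frac12}\widehat\xi(mL,y,mn),
\]
so $T_m$ replaces $(F_n)$ by $(F_{mn})$. Thus $\Lan$ is a sheaf of vector spaces on $\site$. The group $\R_+^*$ acts on it by $\xi(L,y)(u)\mapsto\lambda^y\xi(L,y)(\lambda^{-1}u)$, which multiplies each $F_n$ by $\lambda^{-iz}$. Here and below $z=iy$ for $n=0$. By \eqref{sigmag}, $\Sigma$ is an equivariant map from $\strong$ to $H^0(\site,\Lan)$.

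Let $\cI\subset\Lan$ be the subsheaf of sections for which each $F_n$ lies in the ideal generated by the $n$-th components of the sections $\Sigma\cE f$, $f\in\cS_0$. The ideal is taken among holomorphic functions, or among smooth functions if $n=0$. This parallels the description of $\overline{\Sigma\cE}$ in \cite{CCH}, Proposition 5.2 (v). By Proposition \ref{coker} (i), the condition says that each $F_n$ is divisible by $G$. We define
\[
\Qan=\Lan/\cI .
\]
The mode $n=0$ splits off. It contributes the constant sheaf $\underline W$, with trivial action of $\nt$, whose fiber is
\[
W=C^\infty(\R)/G(iy)C^\infty(\R)=\bigoplus_{\Re\alpha=0}\cA_\alpha .
\]
We write $\Qan=\cQ'\oplus\underline W$ and $V=V'\oplus W$.

A section of $\cQ'$ over $U$ is determined by the classes $v_{n,\alpha}\in\cA_\alpha$ of its local representatives $F_n$, for $n\neq0$ and $\alpha\in Z\cap\Omega_n(U)$. When $\Pi_j\subset\Omega_n(U)$, we group these classes into $v_{n,j}\in\cA_j$. For $nj>0$ let
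\[
J_{n,j}=\{2\pi n/x\ :\ t_{j-1}\leq x\leq t_j\}.
\]
The inclusion $J_{n,j}\subset K$ is equivalent to $\Pi_j\subset\Omega_n(K)$. We shall repeatedly use the following observation.
\begin{enumerate}
\item[$(*)$] Let $K$ be compact and $\varepsilon>0$. Among the pairs $(n,j)$ such that $\Pi_j$ meets $\Omega_n(K)$, all but finitely many have $j\neq0$ and $J_{n,j}$ of length less than $\varepsilon$.
\end{enumerate}
Indeed, these pairs satisfy $2\pi|n|\leq(|j|+1)\max K$, and for $j\neq0$ the length of $J_{n,j}$ is $O(\max K/|j|)$.

\begin{proposition}\label{sheaves}
The sheaves $\cI$ and $\cQ'$ have the following properties.
\begin{enumerate}
\item[(i)] Multiplication of the components by $G$ is an isomorphism of $\Lan$ onto $\cI$.
\item[(ii)] A family $(v_{n,\alpha})$ comes from a section of $\cQ'$ over $U$ if and only if, for every compact $K\subset U$ and every $N$,
\begin{equation}\label{growth}
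\sup\big\{\wt j^N\|v_{n,j}\|\ :\ nj>0,\ J_{n,j}\subset K\big\}<\infty .
\end{equation}
\item[(iii)] As a sheaf on $[0,\infty)$, $\cQ'$ is fine.
\item[(iv)] The space of sections of $\cQ'$ over $[0,\infty)$ is
\[
M^{\rm an}=\Big\{a:\nt\to V'\ :\ \sup_{k\leq R|j|}\wt j^N\|a(k)_j\|<\infty\quad\forall R,N\Big\},
\]
with the action $(T_ma)(k)=a(mk)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a compact $K\subset U$, we denote by $K^+$ a compact neighborhood of $K$ in $U$.

(i) The only point to check is the bound on $F_n/G$ over $\Omega_n(K)$, for a section of $\cI$. By $(*)$, all but finitely many of the pairs $(n,j)$ involved satisfy $\Pi_j^B\subset\Omega_n(K^+)$, and for these \eqref{division} applies. The other pairs contribute finitely many compact sets.

(ii) Let $v$ be a section of $\cQ'$. Cover $K$ by finitely many open sets $U_i$ such that $v$ is represented by a section of $\Lan$ near each compact set $\overline{U_i}$. By $(*)$ and the Lebesgue number lemma, all but finitely many of the intervals $J_{n,j}\subset K$ lie in a single $U_i$. For these, $\|v_{n,j}\|\leq\sup_{\Pi_j}|F_n|$. This gives \eqref{growth}.

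Conversely, assume \eqref{growth}, and let $K$ be a compact neighborhood of a given point of $U$. If $\Pi_j$ meets $\Omega_n(K)$, let $w_{n,j}\in\cA_j$ have the components $v_{n,\alpha}$ where these are defined, and $0$ elsewhere. Otherwise let $w_{n,j}=0$. By $(*)$ and \eqref{growth} for $K^+$, the sequences $(w_{n,j})_j$ form a bounded subset of $V$ as $n$ varies. By Proposition \ref{coker} (ii) they lift to a bounded family $(F_n)$ in $\hS$. This family is a section of $\Lan$, and it represents $v$ on the interior of $K$.

(iii) Let $(U_i)$ be a locally finite open cover of $[0,\infty)$. Choose an open cover $(U_i')$ with $\overline{U_i'}\subset U_i$. To each $(n,\alpha)$ assign an index $i$ with $2\pi n/\Re\alpha\in U_i'$. Do this in such a way that all $\alpha\in Z_j$ receive the same index whenever $J_{n,j}$ lies in a single $U_i'$. Let $\eta_i$ keep the components $v_{n,\alpha}$ of index $i$ and replace the others by $0$.

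For a given $K$, all but finitely many of the $v_{n,j}$ in \eqref{growth} are either kept or replaced by $0$, by $(*)$ and the Lebesgue number lemma. Hence $\eta_i$ is an endomorphism of $\cQ'$. It is supported in $\overline{U_i'}$, and $\sum\eta_i=1$.

(iv) Let $a(k)$ have the component $v_{\pm k,\alpha}$ at $\alpha$, where $\pm$ is the sign of $\Re\alpha$. For $j\neq0$, the minimum of $|x|$ on $\Pi_j$ lies between $|j|/4$ and $|j|$. Thus the conditions \eqref{growth} for the intervals $K=[0,R]$ are those which define $M^{\rm an}$.
\end{proof}

\section{The cohomology of $\Qan$ and of $\cL^2/\overline{\Sigma\cE}$}\label{sectcoh}

\subsection{Cohomology of the monoid $\nt$}
The groups $H^i(\site,\cF)$ are the right derived functors of $\cF\mapsto H^0(\nt,\cF([0,\infty)))$. For an abelian group $E$, we let $\nt$ act on $\Map(\nt,E)$ by $(T_ma)(k)=a(mk)$. This module is coinduced, so it has no higher cohomology.

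\begin{lemma}\label{reduction}
Let $\cF$ be an abelian sheaf on $\site$ such that $H^q([0,\infty),\cF)=0$ for $q>0$. Then $H^i(\site,\cF)=H^i(\nt,\cF([0,\infty)))$ for all $i$.
\end{lemma}

\begin{proof}
The forgetful functor to sheaves on $[0,\infty)$ is exact and faithful. Its right adjoint sends $\cG$ to the sheaf $U\mapsto\prod_{k\in\nt}\cG(k^{-1}U)$, and it preserves injectives. Hence $\cF$ has an injective resolution by sheaves of this form, with $\cG$ injective. These sheaves are flabby on $[0,\infty)$, and their sections over $[0,\infty)$ are coinduced modules. By the hypothesis, these modules form a resolution of $\cF([0,\infty))$. Its invariants compute both sides.
\end{proof}

For a prime $p$, with $p$-adic valuation ${\rm ord}_p$, define an operator on $\Map(\nt,E)$ by
\[
(S_pa)(k)=\sum_{i=1}^{{\rm ord}_p(k)}a(k/p^i).
\]
One has $(T_p-1)S_p=1$, and $S_p$ commutes with $T_q$ for every prime $q\neq p$.

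\begin{lemma}\label{monoid}
Let $E$ be a complex vector space. Let $M\subset\Map(\nt,E)$ be a subspace which contains the constants and is stable under all $T_p$ and $S_p$. Put
\[
\widetilde M=\{a\in\Map(\nt,E)\ :\ T_ma-a\in M\quad\forall m\in\nt\}.
\]
\begin{enumerate}
\item[(i)] One has $H^0(\nt,M)=E$, $H^1(\nt,M)=\widetilde M/M$, and $H^i(\nt,M)=0$ for $i\geq2$.
\item[(ii)] Suppose that there are non-zero linear forms $\ell_p$ on $E$, one for each prime, such that $\sup_p|\ell_p(a(p))|<\infty$ for every $a\in M$. Then $\dim H^1(\nt,M)\geq2^{\aleph_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The invariant maps are the constants. Let $c$ be a $1$-cocycle, so that $c(mk)=T_kc(m)+c(k)$. The map $a(k)=c(k)(1)$ satisfies $T_ma-a=c(m)$. Thus the cocycles form $\widetilde M/E$ and the coboundaries form $M/E$.

The ring $\Z[\nt]$ is the polynomial ring in the $T_p$, and the $T_p-1$ form a regular sequence. Hence $H^i(\nt,M)$ is computed by the Koszul complex
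\[
K^i=\prod_{p_1<\dots<p_i}M.
\]
This complex is the inverse limit, with surjective transition maps, of the Koszul complexes $K_r$ on the first $r$ primes.

We claim that $H^i(K_r)=0$ for $i>0$. If $p$ is the $r$-th prime, then $K_r$ is the shifted cone of $T_p-1$ acting on $K_{r-1}$. By induction, $K_{r-1}$ has cohomology only in degree zero, where it consists of the invariants of the first $r-1$ primes. The operator $S_p$ preserves these invariants, so $T_p-1$ is surjective on them. This proves the claim. The Milnor exact sequence (\cite{We}, Theorem 3.5.8)
\[
0\to{\varprojlim}^1H^{i-1}(K_r)\to H^i(K)\to\varprojlim H^i(K_r)\to0
\]
now gives $H^i(K)=0$ for $i\geq2$.

(ii) Choose $e_p\in E$ with $\ell_p(e_p)=1$. For any sequence of scalars $c=(c_p)$ put
\[
a_c(k)=\sum_p{\rm ord}_p(k)\,c_pe_p .
\]
The map $T_ma_c-a_c$ is constant, so $a_c\in\widetilde M$. Since $\ell_p(a_c(p))=c_p$, the relation $a_c\in M$ forces $c$ to be bounded. The quotient of all sequences by the bounded ones has dimension $2^{\aleph_0}$.
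\end{proof}

\subsection{Proof of Theorem \ref{main}}
The sheaves $\cQ'$ and $\underline W$ have no higher cohomology on $[0,\infty)$, the first because it is fine. Lemma \ref{reduction} therefore applies to both. For $W$ the Koszul differential vanishes, so that
\[
H^i(\site,\underline W)=\Hom(\wedge^i\Q_+^*,W)\qquad(i\geq0).
\]

The space $M^{\rm an}$ contains the constants and is stable under $T_p$. It is stable under $S_p$, because for $k\leq R|j|$ the sum defining $(S_pa)(k)$ has at most $R|j|$ terms, all with arguments $\leq R|j|$. By Lemma \ref{monoid} (i),
\[
H^0(\site,\Qan)=V'\oplus W=V,\qquad H^i(\site,\cQ')=0\quad(i\geq2).
\]
By \eqref{sigmag}, the class of $\Sigma g$ corresponds to $\pi(\F g)\in V$. We give $H^0$ the topology of $V$. Parts (i) and (ii) then follow from Proposition \ref{coker}.

It remains to study $\cN:=H^1(\nt,M^{\rm an})$. Since $Z$ is infinite, we can choose for each prime a zero $\alpha_p\in Z_{j_p}$ with $|j_p|\geq p$. Let $\ell_p$ be the evaluation at $\alpha_p$. Then $|\ell_p(a(p))|\leq\|a(p)_{j_p}\|$, and this is bounded for $a\in M^{\rm an}$. Lemma \ref{monoid} (ii) gives $\dim\cN\geq2^{\aleph_0}$. The reverse inequality holds for reasons of cardinality.

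Finally let $z_0\in\C$. The conditions defining $M^{\rm an}$ impose no restriction on any finite set of blocks. Hence $M^{\rm an}$ is the direct sum of the coinduced module $\Map(\nt,\cA_{z_0}\cap V')$ and of the submodule where the components at $z_0$ vanish. The first summand has no $H^1$. On the second, $z-z_0$ is invertible, as in the proof of Proposition \ref{coker} (iii). Thus $z-z_0$ is bijective on $\cN$.\qed

\subsection{Proof of Theorem \ref{higher}}
From now on $D=\zeta$. We recall the definitions of \cite{CCH}, Section 5. A section of $\cL^2$ over $U$ is a smooth map $L\mapsto(\widehat\xi(L,n))_n$ from $U$ to $\ell^2(\Z)$, which vanishes to infinite order at $0$ if $0\in U$. The monoid acts by $\widehat{T_m\xi}(L,n)=m^{\frac12}\widehat\xi(mL,mn)$. For $\F h\in\cS(\R)$, the operator $\rep(h)$ multiplies the $n$-th component by $\F h(2\pi n/L)$.\footnote{We use the integrated action because a single $\rep(\lambda)$ rotates $C_\mu$ by an angle depending on $L$, which need not preserve the smoothness of an $\ell^2$-valued section. On $H^0$ the group itself acts.}

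By Proposition 5.2 (v) of \cite{CCH}, a section lies in $\overline{\Sigma\cE}$ if and only if, for each $n$, its $n$-th component lies in the closure of the multiples of $\zeta(\frac12-\frac{2\pi in}L)$. Multiplying by cut-off functions, one sees that this means vanishing at each zero of that function to at least the same order. In the same way, the closure $I$ of $\zeta(\frac12-ix)\cS(\R)$ consists of the Schwartz functions which vanish to at least the order of $G$ at each real $\alpha\in Z$. We put
\[
\cT=\cS(\R)/I.
\]
This is the space of Theorem \ref{known}, with $x=-s$.

The sheaves $\overline{\Sigma\cE}$ and $\cQ$ are modules over the smooth functions, hence fine. So Lemma \ref{reduction} applies to $\cQ$, and $M:=\cQ([0,\infty))$ is the quotient of $\cL^2([0,\infty))$ by $\overline{\Sigma\cE}([0,\infty))$. To $\xi\in\cL^2([0,\infty))$ and $k\in\nt$ we associate the function
\[
f_k(x)=L^{\frac12}\,\widehat\xi(L,\pm k),\qquad L=2\pi k/|x|,\quad\pm={\rm sign}(x).
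\]
It is smooth for $x\neq0$, and it decreases rapidly at infinity with all its derivatives. Since $\zeta(\frac12-ix)\neq0$ for $|x|\leq1$, it has a well defined class $a(k)\in\cT$, and the mode $n=0$ does not contribute to $\cQ$. We obtain an equivariant embedding $M\subset\Map(\nt,\cT)$. Let us check the hypotheses of Lemma \ref{monoid}.

For $f\in\cS(\R)$, the formula $\widehat\xi(L,n)=L^{-\frac12}f(2\pi n/L)$, $n\neq0$, defines a section of $\cL^2$. Indeed $L\partial_L=-x\partial_x$ for $x=2\pi n/L$, while $|n|$ and $1/L$ are $O(|x|)$ when $L$ is bounded. Thus $M$ contains the constants.

Let $\iota_p$ be the isometry of $\ell^2(\Z\setminus\{0\})$ which sends the basis vector of index $n$ to that of index $pn$. The operator $S_p$ is induced by
\[
\xi(L)\mapsto\sum_{i\geq1}p^{-i/2}\,\iota_p^{\,i}\,\xi(L/p^i).
\]
This series converges geometrically for each seminorm $\sup_{L\leq R}L^{-N}\|\partial_L^m\xi\|$. Hence $M$ is stable under $S_p$. Lemma \ref{monoid} (i) gives the vanishing for $i\geq2$. It also recovers $H^0(\site,\cQ)=\cT$.

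By Hardy's theorem there are real zeros $\alpha_p\geq p$. Put $L_p=2\pi p/\alpha_p\leq2\pi$ and $\ell_p(f)=L_p^{-1/2}f(\alpha_p)$. Then $\ell_p(a(p))=\widehat\xi(L_p,p)$ is bounded by $\sup_{L\leq2\pi}\|\xi(L)\|$. Lemma \ref{monoid} (ii) and a cardinality count give $\dim H^1(\site,\cQ)=2^{\aleph_0}$.

Finally let $\F h\in C_c^\infty(\R)$, and let $a\in\Map(\nt,\cT)$ be represented by functions $f_k\in\cS(\R)$. The functions $(\F h)f_k$ are supported in a fixed compact set. For bounded $L$ they give only finitely many non-zero Fourier components, each vanishing near $L=0$. They therefore define a section of $\cL^2$, and $\rep(h)a\in M$. Thus $\rep(h)$ annihilates $\widetilde M/M$.\qed

\begin{remark}
The proof of Lemma \ref{monoid} shows that, for $\cQ$ and for $\cQ'$, every class in $H^1$ becomes trivial on each submonoid of $\nt$ generated by finitely many primes. The non-vanishing of $H^1$ is thus due to the infinitude of the primes.
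\end{remark}

\section{Comparison of the two spectral realizations}\label{sectcomp}

We keep $D=\zeta$. Given a section of $\Lan$, set $y=0$ and discard the mode $n=0$. By Cauchy's estimates, the derivatives of the $F_n$ decrease rapidly on the real points of $\Omega_n(K)$, uniformly in $n$. As above, the result is therefore a section of $\cL^2$. This operation commutes with the $T_m$ and maps $\cI$ into $\overline{\Sigma\cE}$. On $H^0$ it induces the map
\[
\res:V=\hS/G\hS\longrightarrow\cT=\cS(\R)/I
\]
given by restriction to the real line.

In the strip $|y|\leq\frac14$ the factor $G_\infty$ has no zero or pole, so \eqref{stirling} holds there for all $x$. By Cauchy's estimates, $G_\infty^{\pm1}$ and all their derivatives have polynomial growth on $\R$. Thus $G\cS(\R)=\zeta(\frac12-ix)\cS(\R)$. By the Leibniz rule, (d) is equivalent to RH together with the existence of $N$ such that
\begin{equation}\label{deriv}
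\max_{k\leq N}|G^{(k)}(\alpha)|\geq\wt\alpha^{-N}\qquad\forall\alpha\in Z.
\end{equation}
The link between the conditions of Theorem \ref{compare} is the existence of $c>0$ and $N$ such that
\begin{equation}\label{loj}
|G(x+iy)|\geq c\,|y|^N\wt x^{-N}\qquad(|y|\leq A).
\end{equation}
This inequality implies RH.

We use the seminorms $p_N(f)=\max_{k\leq N}\sup_x\wt x^N|f^{(k)}(x)|$ on $\cS(\R)$. We fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put $\chi_{\alpha,r}(x)=\chi((x-\alpha)/r)$.

\begin{lemma}\label{necessary}
Each of the conditions (b) and (c) implies (d).
\end{lemma}

\begin{proof}
We first show that RH holds and that, for some $C$ and $N$,
\begin{equation}\label{local}
1\leq\wt\alpha^C\,r^{-N-1}\max_{|z-\alpha|\leq2r}|G(z)|\qquad(\alpha\in Z,\ 0<r\leq\tfrac14).
\end{equation}

Assume (c). Multiplication by $G$ is injective on $\cS(\R)$ and has closed range. The open mapping theorem gives $\sup|f|\leq C\,p_N(Gf)$ for some $N$. Take $f=\chi_{\alpha,r}$ and apply Cauchy's estimates on discs of radius $r$. This gives \eqref{local}.

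Assume (b), and let $\Psi:\cT\to V$ be an equivariant topological isomorphism. It commutes with $\Theta$ and with $\rep(h)$ for $h\in\strong$, that is, with multiplication by $z$ and by the elements of $\hS$. For non-real $z_0$, multiplication by $x-z_0$ is invertible on $\cT$. Hence RH holds, by Proposition \ref{coker} (iii).

The formula
\[
\ell_j(\pi F)=\frac1{2\pi i}\int_{\partial\Pi_j}\frac{F(z)}{G(z)}\,dz
\]
defines linear forms on $V$, and they are equicontinuous by \eqref{lower}. So there is an $N$ such that $|\ell_j(\Psi[f])|\leq C\,p_N(f)$ for all $j$ and all $f\in\cS(\R)$. For $\alpha\in Z_j$ put
\[
E_\alpha(z)=e^{-(z-\alpha)^2},\qquad K_\alpha(z)=\frac{G(z)E_\alpha(z)}{z-\alpha}\in\hS .
\]
Each seminorm of $\pi E_\alpha$ grows at most polynomially in $\alpha$. Since $\Psi^{-1}$ is continuous, we can write $\pi E_\alpha=\Psi[f_\alpha]$ with $p_N(f_\alpha)\leq\wt\alpha^C$. Moreover $(1-\chi_{\alpha,r})K_\alpha\in G\cS(\R)$. By the residue theorem,
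\[
1=\ell_j(\pi(K_\alpha E_\alpha))=\ell_j(\Psi[\chi_{\alpha,r}K_\alpha f_\alpha])\leq\wt\alpha^C\,p_N(\chi_{\alpha,r}K_\alpha).
\]
Cauchy's estimates again give \eqref{local}.

Now take $r=1/(4\wt\alpha)$. By \eqref{local}, the maximum of $|G|$ on $|z-\alpha|\leq2r$ is at least $\wt\alpha^{-C_1}$. On the disc $|z-\alpha|\leq1$ one has $|G|\leq\wt\alpha^{C_2}$. The Taylor expansion at $\alpha$ therefore gives, for every $N'$,
\[
\wt\alpha^{-C_1}\leq e\max_{k\leq N'}|G^{(k)}(\alpha)|+2\wt\alpha^{C_2}(2\wt\alpha)^{-N'-1}.
\]
For $N'\geq C_1+C_2+1$ the last term is at most half of the left-hand side. This proves \eqref{deriv}.
\end{proof}

\begin{lemma}\label{middle}
Condition (d) implies \eqref{loj}, and \eqref{loj} is equivalent to (e).
\end{lemma}

\begin{proof}
Assume (d), so that $Z\subset\R$. Let $z=x+iy$ with $0<|y|\leq A$. If no zero lies within distance $1$ of $x$, then $|P_x(z)|\geq1$, and Lemma \ref{est} (ii) gives $|G(z)|\geq\wt x^{-C}$.

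Otherwise let $\alpha$ be a zero nearest to $x$, and put $r=|y|/A$. For $|w-\alpha|\leq r$ and $\beta\in Z$ one has
\[
|w-\beta|\leq r+|\alpha-z|+|z-\beta|\leq3|z-\beta| .
\]
Since $\deg P_x=O(\log\wt x)$, Lemma \ref{est} (ii) gives $|G(w)|\leq\wt x^C|G(z)|$. Hence $|G^{(k)}(\alpha)|\leq k!\,r^{-k}\wt x^C|G(z)|$ for all $k$. With \eqref{deriv}, this proves \eqref{loj}.

Next, $G$ has no zeros with $|x|\leq1$, and $|G(\bar z)|=|G(z)|$. In view of \eqref{stirling}, the inequality \eqref{loj} is equivalent to the existence of $C$ and $N$ such that
\begin{equation}\label{inverse}
|1/\zeta(\sigma+it)|\leq C\wt t^N(\sigma-\tfrac12)^{-N}\qquad(\tfrac12<\sigma\leq\tfrac12+A).
\end{equation}
Let $M_k(X)=\sum_{n\leq X}\boldsymbol\mu(n)(1-n/X)^k$. For $\Re s>1$,
\[
\int_1^\infty M_k(X)X^{-s-1}dX=\frac{k!}{s(s+1)\cdots(s+k)\,\zeta(s)} .
\]
If (e) holds with exponent $k$, the integral converges for $\sigma>\frac12$ and is $O((\sigma-\frac12)^{-k-1})$. This gives \eqref{inverse}. Conversely, assume \eqref{inverse} and take $k=N+1$. Apply Mellin inversion and move the line of integration to $\sigma=\frac12+1/\log X$. This gives $M_k(X)=O(X^{1/2}(\log X)^N)$, hence (e).
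\end{proof}

\begin{lemma}\label{sufficient}
If \eqref{loj} holds, then $\cS(\R)=\hS|_\R+G\cS(\R)$.
\end{lemma}

\begin{proof}
Let $f\in\cS(\R)$. We use an almost analytic extension
\[
\tilde f(x+iy)=\sum_{k\geq0}f^{(k)}(x)\frac{(iy)^k}{k!}\chi(\tau_ky).
\]
As in Borel's lemma, the series converges in $\cS(\R^2)$ if the $\tau_k\geq1$ increase fast enough. The function $\tilde f$ is supported in $|y|\leq1$ and extends $f$, and $\bar\partial\tilde f$ vanishes to infinite order on $\R$. So every derivative of $\bar\partial\tilde f$ is $O(|y|^m\wt x^{-m})$ for all $m$.

By \eqref{loj} and Cauchy's estimates on discs of radius $|y|/2$, the $k$-th derivative of $1/G$ is $O(\wt x^N|y|^{-N-k})$ for $0<|y|\leq1$. Hence $\omega=\bar\partial\tilde f/G$, extended by $0$ on $\R$, belongs to $\cS(\R^2)$. It is supported in $|y|\leq1$.

Let $\varphi$ be the convolution of $\omega$ with $e^{-z^2}/(\pi z)$, which is a fundamental solution of $\bar\partial$. Then $\bar\partial\varphi=\omega$, and all derivatives of $\varphi$ decrease rapidly in each horizontal strip. The function $F=\tilde f-G\varphi$ is thus entire and belongs to $\hS$. On the real line $f=F+G\varphi$, with $\varphi|_\R\in\cS(\R)$.
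\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The range of $\res$ is dense because $\hS$ contains the Hermite functions. Its kernel consists of the elements of $V$ whose components vanish at every real $\alpha$. The kernel is zero under RH, and it contains $\cA_\alpha$ for each non-real $\alpha\in Z$. This proves the first assertion.

The open mapping theorem shows that (a) implies (b). By Lemmas \ref{necessary} and \ref{middle}, each of (b), (c), (d) implies \eqref{loj}, which is equivalent to (e), and (c) implies (d). It remains to deduce (a) and (c) from \eqref{loj}.

Under \eqref{loj} RH holds, so $\res$ is injective. It is surjective by Lemma \ref{sufficient}. This gives (a). Let $f\in I$, and write $f=F+G\varphi$ as in that lemma. Then $F|_\R\in I$, so that $\pi F=0$ by RH. By Proposition \ref{coker} (i) one has $F\in G\hS$, and hence $f\in G\cS(\R)$. Thus $I=G\cS(\R)$, which gives (c).
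\end{proof}

\begin{remark}\label{remnuc}
The trace formula of Theorem \ref{main} (ii) requires no hypothesis on the zeros. The situation is different for $\cT$. Let $\F h=e^{-x^2}$, and suppose that $\rep(h)$ is nuclear on $\cT$. It then maps some neighborhood of zero to a bounded set. So, for some $N$, it annihilates every vector on which the quotient seminorm of $p_N$ vanishes.

Suppose that a real $\alpha\in Z$ has multiplicity $m\geq N+2$. For small $r$, the class of $(x-\alpha)^{m-1}\chi_{\alpha,r}$ is non-zero and independent of $r$, while its $p_N$-seminorm is $O(r)$. But this class is an eigenvector of $\rep(h)$ with eigenvalue $e^{-\alpha^2}\neq0$, a contradiction. Nuclearity on $H^0(\site,\cQ)$ would therefore bound the multiplicities of all critical zeros.
\end{remark}

\end{document}
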